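\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\def\af{\mathfrak{a}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\qf{\mathfrak{q}}
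\def\uf{\mathfrak{u}}
\def\la{\langle}
\def\ra{\rangle}

\title[Tempered invariant measures]
{Tempered invariant measures on homogeneous spaces and Hilbert's fourteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"otz, Sayag and Schlichtkrull conjectured that the invariant measure of a unimodular quasi-affine homogeneous space $Z=G/H$ is a tempered distribution on some representation of $G$. We show that for complex $Z$ this holds if and only if the algebra of regular functions on $Z$ is finitely generated with rational singularities. For $G$ reductive we prove the conjecture for all real spherical spaces and all spaces of complexity one, and we disprove it in complexity two.
\end{abstract}

\maketitle

\section{Introduction}

Integration over an orbit in a representation is one of the basic sources of invariant distributions. If the orbit is not closed, its measure may accumulate at the boundary and the integral may diverge. A theorem of Deligne and Rao \cite{Rao} says that this never happens for adjoint orbits of a reductive group. It has a geometric counterpart, due to Hinich \cite{Hi} and Panyushev \cite{Pa}: normalized closures of complex nilpotent orbits have rational singularities. This paper is about what remains of these facts for an arbitrary homogeneous space, when one is free to choose the representation.

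Let $H\subset G$ be the real points of connected linear algebraic groups $H_\C\subset G_\C$ defined over $\R$. Put $Z=G/H$ and $Z_\C=G_\C/H_\C$. We assume that $Z$ is unimodular, with invariant measure $\mu_Z$, and that $Z_\C$ is quasi-affine.

\begin{definition}
The space $Z$ has {\it TIM} (tempered invariant measure) if there is an equivariant algebraic embedding $\iota:Z\to V$ into a finite dimensional rational $G$-module such that $\iota_*\mu_Z$ is a tempered distribution, that is,
$$\int_Z(1+\|\iota(z)\|)^{-N}\,d\mu_Z(z)<\infty\qquad\text{for some }N.$$
\end{definition}

The choice of $V$ matters. The Haar measure of $\R^\times$ is not locally finite on $\R$, but it is tempered when $\R^\times$ is realized as a hyperbola in $\R^2$.

Kr\"otz, Sayag and Schlichtkrull conjectured that every such $Z$ has TIM (\cite{KSS0}, App.~D; it is also the second final remark of \cite{KSS}). This would have given a geometric explanation of their theorem that, for $G$ reductive and $H$ not, smooth $L^p$-vectors on $Z$ need not vanish at infinity. The evidence consisted of affine spaces, adjoint orbits and certain prehomogeneous vector spaces.

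Our first result shows that the conjecture is a strong form of Hilbert's fourteenth problem. We write $\OO(Y)$ for the algebra of regular functions on a complex variety $Y$.

\begin{theorem}\label{th:crit}
Let $Z=G/H$ be unimodular and quasi-affine.
\begin{enumerate}
\item If $\OO(Z_\C)$ is finitely generated with rational singularities, then $Z$ has {\rm TIM}.
\item If $G$ and $H$ are complex groups, then $Z$ has {\rm TIM} if and only if $\OO(Z)$ is finitely generated with rational singularities.
\end{enumerate}
\end{theorem}

The next two theorems settle the conjecture. It is true for the spaces of small complexity, and false immediately beyond them.

\begin{theorem}\label{th:pos}
Let $G$ be reductive and $Z=G/H$ unimodular. Then $Z$ has {\rm TIM} in each of the following cases:
\begin{enumerate}
\item\label{c:sph} $Z$ is real spherical;
\item\label{c:one} $Z_\C$ has complexity at most one;
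\item\label{c:rad} the unipotent radical of $H$ has dimension at most one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:neg}
Let $\F=\R$ or $\C$. There is a unimodular quasi-affine homogeneous space $Z$ of $\SL(2,\F)^{10}$, of complexity two, which contains a set of infinite measure on which every regular function is bounded. Hence $\mu_Z$ is not even locally finite in any embedding. For $\F=\C$ one can choose $Z$ with $\OO(Z)$ finitely generated.
\end{theorem}

Here $Z$ is {\it real spherical} if a minimal parabolic subgroup of $G$ has an open orbit on it. The {\it complexity} of a homogeneous space of a complex reductive group is the least codimension of an orbit of a Borel subgroup. In Theorem \ref{th:neg} it refers to $Z_\C$ if $\F=\R$ and to $Z$ itself if $\F=\C$. A real spherical space may have arbitrarily large complexity, so (\ref{c:sph}) is not contained in (\ref{c:one}). For complex groups, (\ref{c:one}) and (\ref{c:rad}) remain valid with the complexity of $Z$ itself and the complex dimension, and then both bounds are sharp (see Remark \ref{r:tev}).

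Case (\ref{c:one}) rests on a theorem of invariant theory in which measures do not appear.

\begin{theorem}\label{th:one}
Let $G$ be a connected complex reductive group and $H$ any algebraic subgroup such that $G/H$ has complexity at most one. Then $\OO(G/H)$ is finitely generated with rational singularities. The same holds for $\OO(W)^H$, for every finite dimensional rational $G$-module $W$. In particular these algebras are Cohen--Macaulay.
\end{theorem}

The finite generation is due to Knop \cite{Kn}, and the case of complexity zero is classical \cite{Po}. By Theorems \ref{th:crit} and \ref{th:neg}, the assertion on rational singularities fails in complexity two, even when finite generation is assumed.

Theorem \ref{th:crit} is proved in Section \ref{S:crit}. The link between rational singularities and integrability of volume forms on a given variety is well known (see \cite{KM}, Sect.~5.1, and \cite{AA}). What we add is that integrability in any one embedding forces finite generation. This is a short application of the theorem of Birkar, Cascini, Hacon and McKernan \cite{BCHM}, in the manner of their treatment of Cox rings of Fano varieties.

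For Theorem \ref{th:one} we use that the singularities of Cox rings in complexity one are governed by a numerical ``platonic'' condition. This was found by Arzhantsev, Braun, Hausen and Wrobel \cite{ABHW} for torus actions and carried over to reductive groups by Vezier (\cite{Ve}, Thm.~3.4.3). The condition can fail for varieties with a dense orbit. In Section \ref{S:mult} we show that it always holds for homogeneous spaces, by playing the finite subgroups of $\operatorname{PGL}(2,\C)$ against the Cartan matrix of $G$. Real spherical spaces are handled by a direct estimate in Section \ref{S:sph}. The spaces of Theorem \ref{th:neg} are built in Section \ref{S:neg} from the groups of Nagata \cite{Na}, in the form given to them by Steinberg \cite{St} and Mukai \cite{Mu}.

\section{Notation}\label{S:not}

Lie algebras are denoted by the corresponding gothic letters, and $z_0$ is the base point of $Z$. We write $\R[Z]$ for the algebra of regular functions on $Z_\C$ which are defined over $\R$. Unimodularity means that $\det\Ad_{\gf/\hf}$ takes the values $\pm1$ on $H$. Since $H$ is Zariski dense in the connected group $H_\C$, this character is trivial. Hence $Z_\C$ has an invariant {\it volume form} $\omega$, that is, a regular form of top degree without zeros, and $\mu_Z=|\omega|$.

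Complex groups are viewed as real groups by restriction of scalars. In that case the elements of $\R[Z]$ are polynomials in the elements of $\OO(Z)$ and their complex conjugates, and $\mu_Z=|\omega|^2:=|\omega\wedge\bar\omega|$ for an invariant volume form $\omega$ on the complex variety $Z$.

\begin{lemma}\label{l:basic}
Let $Z$ be unimodular.
\begin{enumerate}
\item If $G$ is reductive, then $Z_\C$ is quasi-affine.
\item If $Z_\C$ is quasi-affine and $(1+\|f\|)^{-N}$ is integrable for some $N$ and some $f\in\R[Z]^m$, then $Z$ has {\rm TIM}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A generator $w$ of $\bigwedge^{\dim\hf}\hf\subset\bigwedge^{\dim\hf}\gf$ is fixed by $H_\C$. Its stabilizer $J$ in $G_\C$ normalizes $H_\C$, so $J/H_\C$ is affine. Thus $Z_\C\to G_\C/J$ is an affine morphism onto a quasi-affine variety.

(2) Let $W\subset\R[Z]$ be a finite dimensional submodule which contains the components of $f$ and those of an immersion of $Z_\C$ into affine space. Evaluation gives an embedding $\iota:Z\to W^*$ with $\|f\|\le C\|\iota\|$.
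\end{proof}

We say that a $\C$-algebra {\it satisfies} (R) if it is a finitely generated normal domain whose spectrum has rational singularities. Such algebras are Cohen--Macaulay, and (R) is preserved by tensor products. We shall use the following known results.

\begin{enumerate}
\item[(F1)] (\cite{KM}, Lemma 5.12 and Thm.~5.22.) Let $\tilde X\to X$ be a resolution of a normal variety whose smooth locus has a volume form $\omega$. Then $X$ has rational singularities if and only if $\omega$ is regular on $\tilde X$.
\item[(F2)] (\cite{BCHM}, Thm.~1.2, for the pair $(\tilde X,\frac12E)$.) Let $\tilde X\to X$ be projective and birational, with $X$ affine and $\tilde X$ smooth. Let $E$ be a reduced simple normal crossing divisor on $\tilde X$. Then $\bigoplus_{k\ge0}H^0(\tilde X,k(2K_{\tilde X}+E))$ is a finitely generated algebra.
\item[(F3)] (Hilbert; Boutot \cite{Bo}.) If a reductive group acts rationally on an algebra which satisfies (R), then the invariants satisfy (R).
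\item[(F4)] (\cite{Po}; \cite{Ti}, App.~D.) Let a connected reductive group with maximal unipotent subgroup $U$ act rationally on a domain $A$. Then $A$ is finitely generated if and only if $A^U$ is, and $A$ satisfies (R) if and only if $A^U$ does.
\item[(F5)] (\cite{Gr}, \S9.) If a complex algebraic group $G$ acts rationally on an algebra $A$, then $A^H\simeq(A\otimes\OO(G/H))^G$ for every algebraic subgroup $H$.
\end{enumerate}

\section{TIM versus rational singularities}\label{S:crit}

The group plays no role in the following result.

\begin{prop}\label{p:crit}
Let $Y$ be a smooth irreducible quasi-affine complex variety with a volume form $\omega$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a morphism $f:Y\to\C^m$ such that $\int_{\|f\|\le r}|\omega|^2<\infty$ for all $r>0$.
\item[(b)] $\OO(Y)$ satisfies {\rm(R)}.
\item[(c)] There are a morphism $f:Y\to\C^m$ and a number $N>0$ such that $\int_Y(1+\|f\|)^{-N}|\omega|^2<\infty$.
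\end{enumerate}
If these conditions hold and $Y,\omega$ are defined over $\R$, then also
$$\int_{Y(\R)}(1+\|f\|)^{-N}|\omega|<\infty$$
for some $N$ and some $f$ defined over $\R$.
\end{prop}

\begin{proof}
Clearly (c) implies (a).

Assume (a). The condition persists when components are added to $f$, so we may suppose that $f$ is an immersion. Then $Y$ is open in the normalization $X$ of the closure of $f(Y)$. Choose a projective resolution $\tilde X\to X$ which is an isomorphism over $Y$, such that $E=\tilde X\setminus Y$ is a simple normal crossing divisor. As $f$ is bounded on compact subsets of $\tilde X$, the form $\omega$ is locally square integrable on $\tilde X$. It therefore has no poles. Thus $K_{\tilde X}=\dv\omega$ is effective and supported in $E$, and the effective divisor $D=2K_{\tilde X}+E$ has support exactly $E$. Consequently
$$\OO(Y)=\bigcup_{k\ge0}H^0(\tilde X,kD).$$
This is a quotient of the algebra in (F2), and so it is finitely generated.

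Let $X_0=\Spec\OO(Y)$. It is normal and contains $Y$ as an open subset. The complement has codimension at least two, since for every prime divisor of a normal affine variety there is a rational function with a pole along it and nowhere else. So $\omega$ extends to a volume form on the smooth locus of $X_0$. The map $f$ extends to $X_0$. As before, $\omega$ is then locally square integrable, and hence regular, on a resolution of $X_0$. Now (F1) gives (b).

Assume (b), and let $f:X_0\to\C^m$ be a closed embedding. Let $\bar X$ be a resolution of the closure of $X_0$ in $\PP^m$ which is an isomorphism over $Y$. Let $D_\infty$ be the pull-back to $\bar X$ of the hyperplane at infinity. By (F1) the poles of $\omega$ lie in the support of $D_\infty$, so $\omega\in H^0(\bar X,K_{\bar X}+kD_\infty)$ for some $k$. This means that $(1+\|f\|)^{-k}\omega$ is bounded with respect to a Hermitian metric on the compact manifold $\bar X$, and (c) follows. If $Y$ and $\omega$ are defined over $\R$, we can choose $f$ and $\bar X$ over $\R$. The same bound on the compact manifold $\bar X(\R)$ proves the last assertion.
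\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Assertion (1) and the sufficiency in (2) follow from Proposition \ref{p:crit} and Lemma \ref{l:basic}. Conversely, let $Z$ be complex and let $\iota_*\mu_Z$ be locally finite. The coordinates of $\iota$ are polynomials in finitely many $f_1,\dots,f_m\in\OO(Z)$ and their conjugates. Hence $\iota$ is bounded on each set $\{\|f\|\le r\}$, and condition (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}(\ref{c:rad})]
We show that $\OO(Z_\C)$ satisfies (R). If $H$ is reductive, then $Z_\C$ is smooth and affine. Otherwise $H_\C=L\ltimes U$ with $L$ connected reductive and $U$ unipotent of dimension one. By unimodularity $L$ centralizes $U$. The centralizer of $L$ in $G_\C$ is reductive. By the Jacobson--Morozov theorem it receives a homomorphism from $\SL(2,\C)$ which maps a maximal unipotent subgroup onto $U$. By (F5),
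$$\OO(Z_\C)\simeq\big(\OO(G_\C)\otimes\OO(\C^2)\big)^{L\times\SL(2,\C)},$$
and (F3) applies.
\end{proof}

\begin{rmk}\label{r:tev}
Tevelev (\cite{Te}, Thm.~1.1) has found a unipotent subgroup $H\simeq\C^2$ of $G=\SL(7,\C)$ for which $\OO(\C^7)^H$ is not finitely generated. By (F5) neither is $\OO(G/H)$. Theorem \ref{th:crit} shows that this space does not have TIM.
\end{rmk}

\section{Multiplicities in complexity one}\label{S:mult}

In this section $G$ is a connected complex semisimple group with Borel subgroup $B$, and $H$ is a connected algebraic subgroup such that $G/H$ has complexity one. We let $H$ act on the flag variety $X=B\backslash G$ from the right. An $H$-stable prime divisor of $X$ is called a {\it color}.

The field $\C(X)^H$ has transcendence degree one, so by L\"uroth's theorem it equals $\C(t)$ for some $t$. For $p\in\C$ let $\Delta_p$ be the divisor of zeros of $t-p$, and let $\Delta_\infty$ be the divisor of poles of $t$. These are non-zero sums of colors, and no two of them have a common component. By Rosenlicht's theorem there is a dense open $H$-stable set on which $t$ is a smooth morphism whose fibers are orbits. It follows that all but finitely many $\Delta_p$ are prime, and that all but finitely many colors occur in some $\Delta_p$.

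\begin{prop}\label{p:plat}
Let $m(p)$ be the largest multiplicity of a component of $\Delta_p$. Then
\begin{equation}\label{e:plat}
\sum_{p\in\PP^1}\Big(1-\frac1{m(p)}\Big)<2 .
\end{equation}
\end{prop}

For a simple root $\alpha$ let $P_\alpha\supset B$ be the corresponding parabolic subgroup of semisimple rank one. The projection $\pi_\alpha:X\to X_\alpha=P_\alpha\backslash G$ is a $\PP^1$-bundle. We call $\alpha$ {\it active} if $t\notin\C(X_\alpha)$.

Let $\alpha$ be active. Then $\C(X_\alpha)^H=\C$, for otherwise $t$ would be algebraic over $\C(X_\alpha)$, which is algebraically closed in $\C(X)$. So $H$ has an open orbit $O_\alpha$ in $X_\alpha$. Fix $x\in O_\alpha$, put $C_\alpha=\pi_\alpha^{-1}(x)$, and let $\Gamma_\alpha$ be the image of the stabilizer $H_x$ in $\operatorname{Aut}(C_\alpha)\simeq\operatorname{PGL}(2,\C)$. We have $\pi_\alpha^{-1}(O_\alpha)\simeq C_\alpha\times_{H_x}H$. Restriction to $C_\alpha$ therefore identifies $\C(t)$ with $\C(C_\alpha)^{\Gamma_\alpha}$. Thus $\Gamma_\alpha$ is finite and
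$$t:C_\alpha\to\PP^1$$
is the quotient by $\Gamma_\alpha$. We denote by $e_\alpha(p)$ its ramification index over $p$, and by $n_\alpha(p)=|\Gamma_\alpha|/e_\alpha(p)$ the number of points over $p$.

The same bundle structure shows that the colors which dominate $X_\alpha$ correspond to the $\Gamma_\alpha$-orbits in $C_\alpha$. So there is one such color $D_\alpha(p)$ for each $p\in\PP^1$. It meets $C_\alpha$ transversally in $n_\alpha(p)$ points, and it has multiplicity $e_\alpha(p)$ in $\Delta_p$. Every other color is pulled back from $X_\alpha$ and is disjoint from $C_\alpha$.

\begin{lemma}\label{l:max}
We have $m(p)=\max e_\alpha(p)$, where $\alpha$ runs over the active roots.
\end{lemma}

\begin{proof}
Let $D$ be a component of $\Delta_p$. Since the $P_\alpha$ generate $G$, there is an $\alpha$ for which $D$ is not pulled back from $X_\alpha$. Then $t\notin\C(X_\alpha)$, and $D=D_\alpha(p)$.
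\end{proof}

The next lemma says that the coverings attached to different roots have almost the same ramification.

\begin{lemma}\label{l:two}
Let $\alpha\neq\beta$ be active, and let $\Sigma=\{p: e_\alpha(p)\neq e_\beta(p)\}$. Then
$$\sum_{p\in\Sigma}n_\beta(p)\le 2-\la\alpha,\beta^\vee\ra .$$
\end{lemma}

\begin{proof}
Let $d_\alpha$ denote the differential along the fibers of $\pi_\alpha$. Then $d_\alpha t$ is a non-zero $H$-invariant rational section of the relative cotangent bundle of $\pi_\alpha$, so its divisor is a combination of colors. This line bundle has degree $-\la\alpha,\beta^\vee\ra$ on $C_\beta$. Hence
\begin{equation}\label{e:deg1}
-\la\alpha,\beta^\vee\ra=\sum_pn_\beta(p)\,\ord_{D_\beta(p)}(d_\alpha t).
\end{equation}
Put $\epsilon(p)=e_\beta(p)$ for $p\in\C$ and $\epsilon(\infty)=-e_\beta(\infty)$. Counting zeros and poles of $dt$ on $C_\beta$ gives
\begin{equation}\label{e:deg2}
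-2=\sum_pn_\beta(p)\,(\epsilon(p)-1).
\end{equation}

Let $\xi$ be a local equation of $D=D_\beta(p)$ at its generic point. Then $t=\text{const}+u\,\xi^{\epsilon(p)}$ with a unit $u$, and so $\ord_D(d_\alpha t)\ge\epsilon(p)-1$. If $p\in\Sigma$, then $D\neq D_\alpha(p)$, since these colors have different multiplicities in $\Delta_p$. In that case $D$ is pulled back from $X_\alpha$, and we can choose $\xi$ with $d_\alpha\xi=0$. This improves the estimate to $\ord_D(d_\alpha t)\ge\epsilon(p)$. Now subtract (\ref{e:deg2}) from (\ref{e:deg1}).
\end{proof}

We order the functions $e_\alpha$ pointwise. Recall that a finite subgroup of $\operatorname{PGL}(2,\C)$ is cyclic if it has a fixed point, or if its quotient map has at most two branch points. A cyclic group of order $b>1$ has exactly two branch points, both of index $b$.

\begin{lemma}\label{l:inc}
If $e_\alpha$ and $e_\beta$ are incomparable, then $\alpha$ and $\beta$ are adjacent in the Dynkin diagram, $|\Gamma_\alpha|=|\Gamma_\beta|=2$, and the two coverings have exactly one branch point in common.
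\end{lemma}

\begin{proof}
As $\la\alpha,\beta^\vee\ra\la\beta,\alpha^\vee\ra\le3$, we may assume that $\la\alpha,\beta^\vee\ra\in\{0,-1\}$. The set $\Sigma$ has at least two elements, and by Lemma \ref{l:two} at most three points of $C_\beta$ lie over it. So $\Gamma_\beta$ has a fixed point and is cyclic, say of order $b$. Choose $p$ with $e_\alpha(p)<e_\beta(p)$. Then $b\ge2$ and $p$ is a branch point for $\beta$. Let $p'$ be the other one.

We claim that $\alpha$ has a branch point $q\notin\{p,p'\}$. Otherwise $\Gamma_\alpha$ is cyclic with $e_\alpha(p')=e_\alpha(p)<b$, which gives $e_\alpha\le e_\beta$.

Both $p$ and $q$ lie in $\Sigma$, with $n_\beta(p)=1$ and $n_\beta(q)=b$. Lemma \ref{l:two} now forces $b=2$, $\la\alpha,\beta^\vee\ra=-1$ and $\Sigma=\{p,q\}$. Hence the branch points for $\alpha$ are exactly $p'$ and $q$, and $e_\alpha(p')=2$. It follows that $|\Gamma_\alpha|=2$.
\end{proof}

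\begin{proof}[Proof of Proposition \ref{p:plat}]
Consider the maximal elements among the functions $e_\alpha$. If there is only one, it equals $m$ by Lemma \ref{l:max}. By the Riemann--Hurwitz formula the sum in (\ref{e:plat}) is then $2-2/|\Gamma_\alpha|$.

If there are several, they belong to pairwise adjacent roots by Lemma \ref{l:inc}. A Dynkin diagram contains no triangle, so there are exactly two. Then $m$ equals $2$ at three points and $1$ elsewhere, and the sum is $3/2$.
\end{proof}

\section{Spaces of complexity one are TIM}\label{S:one}

We prove Theorem \ref{th:one}. Together with Theorem \ref{th:crit} and Lemma \ref{l:basic}(1) it implies Theorem \ref{th:pos}(\ref{c:one}).

The assertion on $\OO(W)^H$ follows from that on $\OO(G/H)$ by (F5) and (F3). By (F3) for finite groups we may assume that $H$ is connected and that $G=G'\times S$, with $G'$ simply connected semisimple and $S$ a torus. Let $U$ be the unipotent radical of a Borel subgroup $B$, let $H'$ be the common kernel of the characters of $H$, and put
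$$A=\OO(G)^{U\times H'} .$$
This is a normal domain, spanned by the eigenfunctions of $B\times H$. The algebra $\OO(G/H)^U$ consists of the invariants of the torus $H/H'$ in $A$. In view of (F3) and (F4) it is enough to show that $A$ satisfies (R).

The algebra $A$ is the tensor product of $\OO(S)$ with the corresponding algebra for $G'$ and the projection of $H$ to $G'$. We may therefore assume that $G=G'$. Then $\OO(G)$ is factorial, with only constant units. Each color $D$ of $X=B\backslash G$ has an equation $f_D\in A$, and every eigenfunction is a scalar multiple of a monomial in the $f_D$. In complexity zero there are finitely many colors, and distinct monomials have distinct weights. Then $A$ is a polynomial ring. So let the complexity be one.

Choose distinct points $p_1,\dots,p_r\in\PP^1$, $r\ge2$, such that all other $\Delta_p$ are prime. Write $\Delta_{p_i}=\sum_jl_{ij}D_{ij}$, and let $D_1',\dots,D_k'$ be the colors which occur in no $\Delta_p$. We have $t=F_1/F_2$ for coprime eigenfunctions $F_1,F_2$ of the same non-trivial weight. Put $F=(F_1,F_2)$. There are pairwise non-proportional linear forms $\ell_i$ on $\C^2$ with $\ell_i(F)=\prod_jf_{D_{ij}}^{l_{ij}}$. In variables $s=(s_1,s_2)$ and $T=(T_{ij})$ we put $M_i=\prod_jT_{ij}^{l_{ij}}$ and
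$$Y=\Spec\,\C[s,T]/(\ell_1(s)-M_1,\dots,\ell_r(s)-M_r).$$
Presentations of the following kind are standard in complexity one (see \cite{HS}, \cite{Ve}). We include the short proof.

\begin{lemma}\label{l:pres}
The substitution $s\mapsto F$, $T_{ij}\mapsto f_{D_{ij}}$, $T_j'\mapsto f_{D_j'}$ defines an isomorphism $\OO(Y)[T_1',\dots,T_k']\to A$.
\end{lemma}

\begin{proof}
The image contains all $f_D$, so the map is onto. The source is a free $\C[s]$-module. A basis consists of the monomials $M$ in $T,T'$ which are divisible by no $M_i$. Both sides are graded by the characters of $B\times H$, and a homogeneous element of the source has the form $\sum q_M(s)M$ with binary forms $q_M$.

Suppose that $M$ and $M'$ both occur in such an element. The quotient of the images of the two terms lies in $\C(t)$. So the divisors on $X$ defined by $M$ and $M'$ differ by an integral combination of the $\Delta_p$. Only the $\Delta_{p_i}$ can occur in it, and a non-zero coefficient of $\Delta_{p_i}$ would make $M$ or $M'$ divisible by $M_i$. Hence $M=M'$. A non-zero homogeneous element is thus a single term $q_M(s)M$, and its image is not zero.
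\end{proof}

It follows that $Y$ is a normal variety, and it remains to show that its singularities are rational. Given Proposition \ref{p:plat}, this is an instance of the criterion in \cite{ABHW}. It can also be read off from Proposition \ref{p:crit}, as follows.

The map $(M_1,\dots,M_r)$ is flat, so $Y$ is a complete intersection. Therefore the residue
$$\eta=\frac{ds\wedge dT}{d(\ell_1-M_1)\wedge\dots\wedge d(\ell_r-M_r)}$$
is a volume form on the smooth locus $Y_{\rm reg}$. Fix $R>0$. Let $\rho_i$ be the density of the image under $M_i$ of Lebesgue measure on the polydisc $\{|T_{ij}|\le R\text{ for all }j\}$. By Fubini's theorem, the integral of $|\eta|^2$ over the set where $\|s\|\le R$ and all $|T_{ij}|\le R$ is a constant multiple of
\begin{equation}\label{e:int}
\int_{\|s\|\le R}\ \prod_{i=1}^r\rho_i(\ell_i(s))\,|ds|^2 .
\end{equation}

The function $\rho_i$ is radial and compactly supported. For the normalized measure on the polydisc, the variables $l_{ij}\log(R/|T_{ij}|)$ are independent and exponentially distributed, with rates $2/l_{ij}\ge2/m(p_i)$. Their sum has density $O(e^{-2\kappa_iv})$ at $v\ge0$ whenever $0<\kappa_i<1/m(p_i)$. Hence
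$$\rho_i(y)\le C|y|^{2\kappa_i-2}.$$
By Proposition \ref{p:plat} we can choose the $\kappa_i$ so that $\sum(1-\kappa_i)<2$. The function $\prod|\ell_i|^{2\kappa_i-2}$ is locally integrable on $\C^2\setminus\{0\}$, because the lines $\ell_i=0$ are distinct. It is homogeneous of degree greater than $-4$. So (\ref{e:int}) is finite.

By Proposition \ref{p:crit} the algebra $\OO(Y_{\rm reg})=\OO(Y)$ satisfies (R). Hence so does $A$, and Theorem \ref{th:one} is proved. \qed

\section{Real spherical spaces are TIM}\label{S:sph}

We return to real groups and prove Theorem \ref{th:pos}(\ref{c:sph}). Let $G$ be reductive and let $Z$ be unimodular and real spherical. The local structure theorem (\cite{KKS}, Thm.~2.3) provides a parabolic subgroup with Levi decomposition $Q=LU$ such that
$$\qf+\hf=\gf,\qquad \lf_{\rm n}\subset\qf\cap\hf\subset\lf .$$
Here $\lf_{\rm n}$ is the sum of the non-compact simple ideals of $\lf$. Write $\lf=\lf_{\rm n}\oplus\mf\oplus\af$, where $\af$ is the split part of the center and the ideal $\mf$ is the Lie algebra of a compact connected group $M$. As $\lf\cap\hf$ is algebraic,
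\begin{equation}\label{e:split}
\qf\cap\hf=\lf_{\rm n}\oplus(\mf\cap\hf)\oplus(\af\cap\hf).
\end{equation}
Let $\af_Z$ be a complement of $\af\cap\hf$ in $\af$, and put $A_Z=\exp\af_Z$. Let $\kappa$ be the trace form of a faithful rational representation of $G$. It is non-degenerate on $\gf$, and by (\ref{e:split}) also on $\qf\cap\hf$. We put $\delta(q)=\det\Ad(q)|_{\uf}$ and denote by $\Omega=Q_\C\cdot z_0$ the open $Q_\C$-orbit in $Z_\C$.

\begin{lemma}\label{l:f0}
There exists $f_0\in\R[Z]$ such that $\Omega=\{f_0\ne0\}$ and $f_0(q\cdot z)=\delta(q)^{-2}f_0(z)$ for $q\in Q_\C$.
\end{lemma}

\begin{proof}
Let $d=\dim\hf$ and $n=\dim\gf/\qf$. A generator $w$ of $\bigwedge^d\hf$ is $H_\C$-fixed, so $w(g\cdot z_0)=\Ad(g)w$ is a regular map on $Z_\C$. Contraction with a generator of $\bigwedge^n(\gf/\qf)^*$ maps $\bigwedge^d\gf$ into $\bigwedge^{d-n}\qf$. Composing with the projection we obtain a linear map
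$$\Phi:\textstyle\bigwedge^d\gf\to\bigwedge^{d-n}(\qf/\uf),\qquad\Phi\circ\Ad(q)=\delta(q)^{-1}\Ad(q)\circ\Phi .$$
The form $\kappa$ induces a $Q$-invariant form on the target. Put
$$f_0(z)=\kappa\big(\Phi(w(z)),\Phi(w(z))\big).$$
This function transforms as required. If $z\notin\Omega$, the stabilizer of $z$ in $\gf_\C$ does not map onto $(\gf/\qf)_\C$, and so $\Phi(w(z))=0$. On the other hand $\Phi(w(z_0))$ generates the top exterior power of $\qf\cap\hf$, so $f_0(z_0)\ne0$.
\end{proof}

Since $\af\cap\hf$ is the Lie algebra of a subtorus, there are characters $\chi_1,\dots,\chi_r$ of $Q_\C$, defined over $\R$, whose differentials vanish on $\af\cap\hf$ and form a basis of $\af_Z^*$. By (\ref{e:split}) they become trivial on $Q_\C\cap H_\C$ when replaced by suitable powers. Then $h_i(q\cdot z_0)=\chi_i(q)$ defines an invertible regular function on $\Omega$. By Lemma \ref{l:f0} there is $k\ge1$ such that all components of
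$$f=(f_0^k,\ f_0^kh_1^{\pm1},\dots,f_0^kh_r^{\pm1})$$
belong to $\R[Z]$. For each real point $y$ of $\Omega$ there is $c>0$ with
\begin{equation}\label{e:low}
\|f(uma\cdot y)\|\ge c\,\delta(a)^{-2k}e^{c\|\log a\|}\qquad(u\in U,\ m\in M,\ a\in A_Z).
\end{equation}

To control the variable $u$ we use Knop's moment map, as in \cite{KKS}. Define $\psi:\Omega(\R)\to\gf$ by
$$\kappa(\psi(z),X)=f_0(z)^{-1}\frac{d}{ds}\Big|_{s=0}f_0(\exp(sX)\cdot z)\qquad(X\in\gf).$$
It is $Q$-equivariant and takes values in $X_0+\uf$, where $X_0\in\af$ is dual to the differential of $\delta^{-2}$. The sum of the roots in $\uf$ has positive inner product with each of them, so $\ad X_0$ is invertible on $\uf$. Hence $u\mapsto\Ad(u)X_0$ is a diffeomorphism of $U$ onto $X_0+\uf$.

The set $\Omega(\R)$ is a finite union of open orbits of the identity component $Q_0$ of $Q$. We can choose representatives $y_j$ with $\psi(y_j)=X_0$. The stabilizer of $y_j$ in $\qf$ centralizes $X_0$, so it lies in $\lf$, and its complexification is $L_\C$-conjugate to $(\qf\cap\hf)_\C$. In particular it contains the ideal $\lf_{\rm n}\oplus(\af\cap\hf)$. Thus the group $UMA_Z$ is transitive on $Q_0\cdot y_j$. The maps $\psi$ and $h_i$ show that the stabilizer of $y_j$ in this group lies in $M$. On $Q_0\cdot y_j$ the invariant measure is therefore a constant multiple of the image of the left Haar measure
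\begin{equation}\label{e:haar}
\delta(a)^{-1}\,du\,dm\,da .
\end{equation}

Let $K\subset G$ be a maximal compact subgroup.

\begin{lemma}\label{l:ave}
There are a compact set $U_1\subset U$ and a constant $C$ such that
$$\int_Z\phi\,d\mu_Z\le C\int_{Z_1}\phi\,d\mu_Z,\qquad Z_1=Z\cap\bigcup_jU_1MA_Z\cdot y_j,$$
for all measurable $K$-invariant functions $\phi\ge0$.
\end{lemma}

\begin{proof}
Let $W_0\subset\R[Z]$ be the $G$-module generated by $f_0$. Give $W_0^*$ a $K$-invariant norm, and let $\nu(z)>0$ be the norm of evaluation at $z$. Since $G=KQ$, the $K$-translates of $f_0$ span $W_0$. For unit vectors $v\in W_0^*$ the functions $g\mapsto v(g\cdot f_0)$ on $K$ are thus uniformly bounded, and their $L^2$-norms are bounded away from zero. Hence there is $\varepsilon>0$ such that, with
$$Z'=\{z\in Z:|f_0(z)|\ge\varepsilon\nu(z)\},$$
the set $\{g\in K:g\cdot z\in Z'\}$ has normalized Haar measure at least $\varepsilon$ for every $z\in Z$. By Fubini's theorem $\varepsilon\int_Z\phi\le\int_{Z'}\phi$.

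The derivatives of $f_0$ belong to $W_0$, so $\psi$ is bounded on $Z'$. As $\psi(uma\cdot y_j)=\Ad(u)X_0$, we have $Z'\subset Z_1$ for a suitable compact set $U_1$.
\end{proof}

Now take an embedding $\iota:Z\to V$ with $\|f\|\le C\|\iota\|$, as in Lemma \ref{l:basic}, and a $K$-invariant norm on $V$. By (\ref{e:low}) the function $\phi=(1+\|\iota\|)^{-1/(2k)}$ satisfies
$$\phi(uma\cdot y_j)\le C\,\delta(a)\,e^{-c'\|\log a\|}$$
for some $c'>0$. Lemma \ref{l:ave} and (\ref{e:haar}) give
$$\int_Z\phi\,d\mu_Z\le C\int_{A_Z}e^{-c'\|\log a\|}\,da<\infty .$$
This completes the proof of Theorem \ref{th:pos}. \qed

\section{Spaces of complexity two need not be TIM}\label{S:neg}

Let $\F=\R$ or $\C$. We write
$$\bar n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
a(x)=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\qquad
n(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},$$
and use the same symbols componentwise in powers of $\SL(2,\F)$. In the coordinates $\bar n(c)a(x)n(s)$ the invariant volume form of $\SL(2)$ is $x\,dc\,dx\,ds$.

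Let $b_1,\dots,b_9\in\F^3$ represent distinct smooth points of an absolutely irreducible plane cubic. For example, one can take $b_i=(1,i,i^3)$ for $i=1,\dots,9$. The linear map $b:\F^9\to\F^3$, $b(s)=\sum s_ib_i$, is onto. We abbreviate $a_\sigma=a(\sigma,\dots,\sigma)\in\SL(2,\F)^9$ and define
\begin{align*}
G_1&=\SL(2,\F)^9, & H_1&=n(\ker b),\\
G_2&=G_1\times\SL(2,\F), & H_2&=\{(a_\sigma,a(\sigma^{-6})):\sigma\in\F^\times\}\ltimes(H_1\times n(\F)).
\end{align*}
The torus in $H_2$ acts on $\hf_2$ with determinant $(\sigma^2)^6\sigma^{-12}=1$. So both $Z_1=G_1/H_1$ and $Z_2=G_2/H_2$ are unimodular, and by Lemma \ref{l:basic} they are quasi-affine.

On the open cell of the complex flag variety of $G_2$, with coordinates $(s,s_{10})\in\C^9\times\C$, the group $H_2$ acts by translations and scalings. Its rational invariants are the rational functions of $[b(s)]\in\PP^2$. Hence $Z_2$ has complexity two.

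For $\lambda\in\N^9$ let $V_\lambda$ be the irreducible complex algebraic representation of $G_1$ with highest weight $\lambda$, and put $|\lambda|=\sum\lambda_i$. The next lemma is Nagata's translation of invariants into plane curves.

\begin{lemma}\label{l:bez}
Let $0\ne v\in V_\lambda$ be fixed by $H_1$, and suppose that $a_\sigma v=\sigma^\mu v$ for all $\sigma$. Then $3\mu\ge2|\lambda|$.
\end{lemma}

\begin{proof}
Let $P(s)$ be the coefficient of the highest weight vector in $n(s)v$. It is a non-zero polynomial, of degree at most $\lambda_i$ in $s_i$. It is invariant under translation by $\ker b$, so $P=F\circ b$ for a polynomial $F$ in three variables. The relation $n(s)a_\sigma=a_\sigma n(\sigma^{-2}s)$ shows that $F$ is homogeneous, of degree $d$ with $\mu=|\lambda|-2d$.

Let $m_i$ be the multiplicity of $F$ at $[b_i]\in\PP^2$. For generic $w$ the degree of $F(w+s_ib_i)$ in $s_i$ is $d-m_i$. Hence $d-m_i\le\lambda_i$. Moreover $\sum m_i\le3d$. This holds with equality for the equation of the cubic, by B\'ezout's theorem for forms prime to it, and then for all forms by additivity. It follows that $6d\le|\lambda|$, as asserted.
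\end{proof}

\begin{prop}\label{p:neg}
Each of $Z_1$ and $Z_2$ contains a set of infinite measure on which all regular functions are bounded.
\end{prop}

\begin{proof}
It suffices to bound the matrix coefficients $gH_i\mapsto\xi(gv)$, with $v$ an $H_i$-fixed vector in an irreducible algebraic representation. Indeed, every regular function is a polynomial in these and their conjugates. Let $w\mapsto s(w)$ be a linear section of $b$, and let $\tau\ge1$.

On $Z_1$ we use the chart $(c,x,w)\mapsto\bar n(c)a(x)n(s(w))H_1$. In it the invariant volume form is $x_1\cdots x_9\,dc\,dx\,dw$, up to a constant. Let $S_\tau$ be defined by
$$\|c\|\le1,\qquad\tau^{-1}\le|x_i|\le2\tau^{-1},\qquad\|w\|\le\tau^6 .$$
The volume form is preserved by $(x,w)\mapsto(\tau^{-1}x,\tau^6w)$, so all $S_\tau$ have the same positive measure. As $a_\sigma$ normalizes $H_1$, we may assume that $v$ is as in Lemma \ref{l:bez}. Then
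$$a(x)\,n(s(w))\,v=\tau^{-3\mu}\,a(\tau^3x)\,n(\tau^{-6}s(w))\,v .$$
On $S_\tau$ this has norm at most $C\tau^{2|\lambda|-3\mu}\le C$, with $C$ independent of $\tau$.

On $Z_2$ we use the map $(c,x,w)\mapsto\bar n(c)a(x)n(s(w),0)H_2$. Now $c$ and $x$ have ten components, and $w=(1,w_2,w_3)$. The map is a local diffeomorphism, and two points have the same image only if they coincide or differ by the sign of $(x_1,\dots,x_9)$. By invariance under the lower triangular group, the volume form pulls back to $x_1\cdots x_{10}\,\varphi(w)\,dc\,dx\,dw_2\,dw_3$ with $\varphi$ nowhere zero. Let $S_\tau$ be the image of the set
$$\|c\|\le1,\quad |w_2|,|w_3|\le1,\quad\tau\le|x_i|\le2\tau\ \ (i\le9),\quad\tau^{-9}\le|x_{10}|\le2\tau^{-9}.$$
Again all $S_\tau$ have the same positive measure. A non-zero $H_2$-fixed vector in the representation of highest weight $(\lambda,j)$ has the form $v\otimes e$. Here $e$ is a highest weight vector for the last factor, and $v$ is as in Lemma \ref{l:bez} with $\mu=6j$. Hence $|\lambda|\le9j$, and on $S_\tau$
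$$\|a(x)\,n(s(w),0)(v\otimes e)\|\le C\tau^{|\lambda|-9j}\le C .$$

In both cases the sets $S_\tau$ for $\tau=1,3,9,\dots$ are disjoint, and their union has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:neg}]
We take $Z=Z_2$. Only the last assertion remains to be shown. Let $\F=\C$, and let the $[b_i]$ be the nine flexes of the Fermat cubic. They form the intersection of two cubics. They contain $12$ collinear triples and admit $4$ partitions into three such triples.

The left invariants of the group $\bar n(\C^9)$ in $\OO(G_1)$ are the polynomials in the first rows $(x_i,y_i)$, on which $H_1$ acts by $y_i\mapsto y_i+s_ix_i$. For nine distinct points forming the intersection of two cubics, Totaro (\cite{To}, Thm.~5.2) has shown that $\C[x,y]^{H_1}$ is finitely generated if and only if the number of collinear triples exceeds the number of these partitions by $8$. This is the case here. By (F4) the algebra $\OO(Z_1)$ is finitely generated, and hence so is $\OO(Z_2)=(\OO(Z_1)\otimes\OO(\C^2))^{\C^\times}$.
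\end{proof}

\subsection{Final remarks}

\par{\bf 1.} The space $Z_1$ belongs to a family for which Theorem \ref{th:crit} takes a classical form. Let $b_1,\dots,b_n$ span $\C^r$, $r\ge3$, and represent distinct points of $\PP^{r-1}$. Define $H\subset G=\SL(2,\C)^n$ in the same way as $H_1$. By Mukai \cite{Mu}, the invariants of a maximal unipotent subgroup of $G$ in $\OO(G/H)$ form the Cox ring of the blow-up of $\PP^{r-1}$ in these points. This ring is factorial, so it satisfies (R) exactly when it is finitely generated and log terminal. By \cite{GOST}, Thm.~1.1, that condition characterizes varieties of Fano type. With (F4) we conclude that {\it $G/H$ has {\rm TIM} if and only if the blow-up is of Fano type}.

\par{\bf 2.} For real spaces which are not complex we have proved only the sufficiency of the criterion in Theorem \ref{th:crit}. We do not know whether it is necessary, since the divisors along which $\omega$ has poles may have few real points. Nor do we know whether TIM holds whenever a minimal parabolic subgroup has an orbit of codimension one. For quasi-split $G$ this is Theorem \ref{th:pos}(\ref{c:one}).

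\begin{thebibliography}{99}

\bibitem{AA} A. Aizenbud and N. Avni, {\it Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. {\bf 204} (2016), 245--316.

\bibitem{ABHW} I. Arzhantsev, L. Braun, J. Hausen and M. Wrobel, {\it Log terminal singularities, platonic tuples and iteration of Cox rings}, Eur. J. Math. {\bf 4} (2018), 242--312.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{Bo} J.-F. Boutot, {\it Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. {\bf 88} (1987), 65--68.

\bibitem{GOST} Y. Gongyo, S. Okawa, A. Sannai and S. Takagi, {\it Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. {\bf 24} (2015), 159--182.

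\bibitem{Gr} F. Grosshans, {\it Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. {\bf 1673}, Springer, 1997.

\bibitem{HS} J. Hausen and H. S\"u\ss, {\it The Cox ring of an algebraic variety with torus action}, Adv. Math. {\bf 225} (2010), 977--1012.

\bibitem{Hi} V. Hinich, {\it On the singularities of nilpotent orbits}, Israel J. Math. {\bf 73} (1991), 297--308.

\bibitem{Kn} F. Knop, {\it \"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins}, Math. Z. {\bf 213} (1993), 33--35.

\bibitem{KKS} F. Knop, B. Kr\"otz and H. Schlichtkrull, {\it The local structure theorem for real spherical varieties}, Compos. Math. {\bf 151} (2015), 2145--2159.

\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KSS0} B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Decay on homogeneous spaces of reductive type}, arXiv:1106.1331.

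\bibitem{KSS} B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Vanishing at infinity on homogeneous spaces of reductive type}, Compos. Math. {\bf 152} (2016), 1385--1397; arXiv:1211.2781.

\bibitem{Mu} S. Mukai, {\it Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343, Kyoto, 2001.

\bibitem{Na} M. Nagata, {\it On the 14-th problem of Hilbert}, Amer. J. Math. {\bf 81} (1959), 766--772.

\bibitem{Pa} D. Panyushev, {\it Rationality of singularities and the Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. {\bf 25} (1991), 225--226.

\bibitem{Po} V. L. Popov, {\it Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. {\bf 58} (1987), 311--335.

\bibitem{Rao} R. Ranga Rao, {\it Orbital integrals in reductive groups}, Ann. of Math. {\bf 96} (1972), 505--510.

\bibitem{St} R. Steinberg, {\it Nagata's example}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 375--384.

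\bibitem{Te} J. Tevelev, {\it Hilbert's 14th problem for $\mathbb G_a\times\mathbb G_a$}, arXiv:2612.09366.

\bibitem{Ti} D. Timashev, {\it Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. {\bf 138}, Springer, 2011.

\bibitem{To} B. Totaro, {\it Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos. Math. {\bf 144} (2008), 1176--1198.

\bibitem{Ve} A. Vezier, {\it Equivariant Cox ring}, arXiv:2009.08675.

\end{thebibliography}

\end{document}
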